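\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{sp}_{N}}
\newcommand{\Ha}{\mathfrak{H}_{N}}
\newcommand{\hh}{\mathbf{h}}

\begin{document}

\title[Shen-Larsson modules over Hamiltonian Lie algebras]
{A short proof of the irreducibility criterion for Shen-Larsson modules
over Hamiltonian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futorny and Tantubay, and independently Eswara Rao and Pal, determined when
the Shen-Larsson functor takes an irreducible $\s$-module to an irreducible
module over the Hamiltonian Lie algebra of a torus. We give a short proof of
their criterion. It treats finite and infinite dimensional modules together,
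and needs only the Poincar\'e-Birkhoff-Witt theorem and the basic theory of
finite dimensional $\s$-modules.
\end{abstract}
\maketitle

\section{Introduction}

The construction of Shen \cite{Sh86} and Larsson \cite{La92} turns modules
over matrix Lie algebras into modules of tensor fields over Lie algebras of
Cartan type. For the Witt algebra of a torus, the irreducibility of these
modules was settled in \cite{R96}, \cite{GZ11} and \cite{LZ15}.

For the Hamiltonian Lie algebra $\Ha$, $N=2n$, such modules appear in the
classification of jet modules \cite{T18}, and questions on their structure
were raised in \cite[Remark 4.11]{PSTZ23}. The irreducibility criterion is due
to Futorny and Tantubay \cite{FT25} and, independently, to Eswara Rao and Pal
\cite{RP25}. The purpose of this note is to prove it more simply.

Write $F^{\alpha,\beta}$ for the Shen-Larsson functor, $V(\delta_0)=\C$ for
the trivial $\s$-module and $V(\delta_1),\dots,V(\delta_n)$ for the
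fundamental ones.

\medskip

{\bf Main Theorem} (\cite{FT25}, \cite{RP25}){\bf .}
{\it For $\alpha,\beta\in\C^N$ and an arbitrary irreducible $\s$-module $V$,
the $\Ha$-module $F^{\alpha,\beta}(V)$ is irreducible exactly in the following
cases:
\begin{itemize}
\item[(i)] $\dim V=\infty$;
\item[(ii)] $\dim V<\infty$ and $V\ncong V(\delta_k)$ for $0\leq k\leq n$;
\item[(iii)] $V\cong\C$ and $\alpha\notin\Z^N$.
\end{itemize}}

\medskip

The introduction of \cite{FT25} prints the range in (ii) as $1\leq k\leq n$.
Theorem 2.2 and Proposition 4.1 there show that the range above is the intended
one.

Several ideas below come from earlier work. The quartic expression
$\hh_{r-s}\hh_s$, the intersection of the weight components of a submodule, and
the submodule of closed forms are used in \cite{FT25}, and have analogues for
Witt algebras \cite{R96}, \cite{LZ15}. Eswara Rao and Pal characterize the
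modules $V(\delta_k)$ by the relations $X^2=0$ for rank one $X\in\s$
\cite[\S1.3]{RP25}. Our Lemma~\ref{sq} is one direction of this, and we prove
it directly. The image and kernel of the operator $X_p$ used in
Section~\ref{fund} also occur in \cite[\S1.5]{RP25}. A square zero argument for
type $S$, with the same final $\mathfrak{sl}_2$ step as ours, is given in
\cite[Theorem 3.1]{HL25}.

The proof is shortened at three points.
\begin{enumerate}
\item We use the \emph{sum} of the weight components of a submodule along with
their intersection. Both are visibly $\s$-stable, so one leading coefficient
gives $X^2=0$ on the whole of $V$. This replaces the table of coefficients,
the case division and the height argument of \cite{FT25}. There is also no
need to show that the common kernel of the squares is a submodule.
\item We apply the Poincar\'e-Birkhoff-Witt theorem to a basis of $\s$ made of
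\emph{rank one} matrices, which gives $\dim V<\infty$ at once. This removes the
criterion for finite dimensionality by local nilpotence of root vectors
\cite{LZ15}, \cite{MZ13}, which is among the tools listed in \cite{FT25},
\cite{RP25} and \cite{HL25}.
\item For $k\geq1$ a single vector shows that the closed forms are both a
nonzero and a proper submodule. We need neither the description of
$V(\delta_k)$ as the kernel of a contraction nor its dimension.
\end{enumerate}
The comparison with \cite{RP25} is based on the first two sections of that
paper, which goes on to determine all submodules in the reducible cases. No
result of the papers above is used in our proofs.

\section{Hamiltonian Lie algebra}

Fix $N=2n\geq 2$. Let $e_1,\dots,e_N$ be the standard basis of the column space
$\C^N$, and let $e_{i,j}$ be the matrix units. For $u,w\in\C^N$ put
\[
\bar u=Ju=(u_{n+1},\dots,u_{2n},-u_1,\dots,-u_n)^t,\qquad
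\omega(u,w)=\bar u^{\,t}w,
\]
where the first formula defines the matrix $J$. The form $\omega$ is
alternating and nondegenerate.

\subsection{Symplectic Lie algebra.}
The simple Lie algebra $\s$ preserving $\omega$ consists of the matrices $SJ^t$
with $S$ symmetric. It contains the elements
\[
X_u=u\bar u^{\,t}=uu^tJ^t,\qquad X_uw=\omega(u,w)u\qquad(u,w\in\C^N).
\]
The matrices $uu^t$ with $u=e_i$ or $u=e_i+e_j$, $i<j$, form a basis of the
symmetric matrices. Therefore
\begin{equation}\label{basis}
\s \text{ has a basis consisting of elements } X_u \text{ with } u\in\Z^N.
\end{equation}

Take the Cartan subalgebra with basis $h_i=e_{i,i}-e_{n+i,n+i}$,
$1\leq i\leq n$, the dual basis $\epsilon_i$, and the positive roots
$\epsilon_i\pm\epsilon_j$ ($i<j$) and $2\epsilon_i$. Set
$\delta_k=\epsilon_1+\dots+\epsilon_k$ and $\delta_0=0$. We use the following
textbook facts \cite[\S\S20, 21]{Hu72}. The finite dimensional irreducible
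$\s$-modules are the highest weight modules $V(\lambda)$, where
$\lambda=\sum\lambda_i\epsilon_i$ with integers
$\lambda_1\geq\dots\geq\lambda_n\geq0$. In a finite dimensional module, a
highest weight vector of weight $\lambda$ generates a copy of $V(\lambda)$.

\subsection{Hamiltonian vector fields.}
Let $A_N=\C[t_1^{\pm1},\dots,t_N^{\pm1}]$ and
$d_i=t_i\frac{\partial}{\partial t_i}$. The Lie algebra $\Ha$ is spanned by
$d_1,\dots,d_N$ and the vector fields $\hh_r=t^r\sum_i\bar r_id_i$,
$r\in\Z^N$. Here $\hh_0=0$, $[d_i,\hh_r]=r_i\hh_r$ and
$[\hh_r,\hh_s]=\omega(r,s)\hh_{r+s}$.

\subsection{Shen-Larsson functor.}
Given an $\s$-module $V$ and $\alpha,\beta\in\C^N$, the $\Ha$-module
$F^{\alpha,\beta}(V)$ is the space $V\otimes A_N$ with
\[
\hh_r(v\otimes t^s)=\bigl(\omega(r,s+\alpha)+X_r\bigr)v\otimes t^{r+s},
\qquad
d_i(v\otimes t^s)=(s_i+\beta_i)v\otimes t^s.
\]
We label the weight spaces by the coset $\Lambda=\alpha+\Z^N$. For
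$p,q\in\Lambda$, the element $\hh_{q-p}$ maps $V\otimes t^{p-\alpha}$ to
$V\otimes t^{q-\alpha}$ by the operator
\[
T(q,p)=\omega(q,p)+X_{q-p}\in \mathrm{End}(V).
\]
The $d_i$ act on these spaces by scalars, and different $p$ give different
weights. So the submodules of $F^{\alpha,\beta}(V)$ are precisely the sums
$P=\bigoplus_{p\in\Lambda}P_p\otimes t^{p-\alpha}$, where the subspaces
$P_p\subseteq V$ satisfy
\begin{equation}\label{sub}
T(q,p)P_p\subseteq P_q\qquad\text{for all }p,q\in\Lambda.
\end{equation}

The next section proves the larger part of the Main Theorem.

\begin{theorem}\label{thm1}
If $V$ is an irreducible $\s$-module and $F^{\alpha,\beta}(V)$ is reducible,
then $V\cong V(\delta_k)$ for some $0\leq k\leq n$.
\end{theorem}

\section{Proof of Theorem \ref{thm1}}

\begin{lemma}\label{sq}
Let $V$ be an irreducible $\s$-module with $X_u^2V=0$ for all $u\in\Z^N$. Then
$V\cong V(\delta_k)$ for some $0\leq k\leq n$.
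\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_m$ be a basis as in \eqref{basis}, and let $0\neq v\in V$. By
the Poincar\'e-Birkhoff-Witt theorem, $V=U(\s)v$ is spanned by the vectors
$Y_1^{a_1}\cdots Y_m^{a_m}v$. Such a vector is zero if some $a_i\geq2$. Hence
$\dim V\leq2^m$, and $V\cong V(\lambda)$ with integers
$\lambda_1\geq\dots\geq\lambda_n\geq 0$.

The elements $x=e_{1,n+1}$, $y=e_{n+1,1}=X_{e_{n+1}}$ and $[x,y]=h_1$ form an
$\mathfrak{sl}_2$-triple, and $x$ kills the highest weight vector $v_\lambda$.
Thus
\[
0=x^2y^2v_\lambda=2\lambda_1(\lambda_1-1)v_\lambda .
\]
So every $\lambda_i$ is $0$ or $1$, that is, $\lambda=\delta_k$ for some $k$.
\end{proof}

Now let $V$ be irreducible and let $P$ be a nonzero proper submodule of
$F^{\alpha,\beta}(V)$. Put
\[
L=\sum_{p\in\Lambda}P_p,\qquad M=\bigcap_{p\in\Lambda}P_p .
\]

\medskip

{\bf Claim 1.} $L=V$ and $M=0$.

\smallskip

{\bf Proof.} For $u\in\Z^N$, $p\in\Lambda$ and $v\in P_p$, condition
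\eqref{sub} gives
\[
X_uv=T(p+u,p)v-\omega(u,p)v\in P_{p+u}+\C v .
\]
This shows that $X_uL\subseteq L$. If $v\in M$, it gives $X_uv\in P_{p+u}$ for
every $p$, so $X_uM\subseteq M$. By \eqref{basis}, $L$ and $M$ are
$\s$-submodules of $V$. As $P$ is nonzero and proper, $L\neq0$ and $M\neq V$.
The claim follows from the irreducibility of $V$.

\medskip

{\bf Claim 2.} $X_u^2L\subseteq M$ for all $u\in\Z^N$.

\smallskip

{\bf Proof.} Let $p,q\in\Lambda$ and $v\in P_p$. Applying \eqref{sub} twice, we
get
\[
f(j):=T(q,p+ju)\,T(p+ju,p)\,v\in P_q\qquad\text{for all }j\in\Z.
\]
Since $\omega$ is bilinear and $X_w$ is quadratic in $w$, each of the two
operators equals $j^2X_u$ plus terms of degree at most one in $j$. So $f(j)$
equals $j^4X_u^2v$ plus terms of lower degree, and its fourth difference is
\[
24\,X_u^2v=f(4)-4f(3)+6f(2)-4f(1)+f(0)\in P_q .
\]
This holds for every $q$, so $X_u^2v\in M$.

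\medskip

The two claims give $X_u^2V=0$ for all $u\in\Z^N$, and Lemma~\ref{sq} finishes
the proof of Theorem~\ref{thm1}.\qed

\section{Extensions of fundamental modules}\label{fund}

\subsection{The module $F^{\alpha,\beta}(V(\delta_0))$.}

\begin{proposition}\label{prop1}
The module $F^{\alpha,\beta}(\C)$ is reducible for $\alpha\in\Z^N$ and
irreducible for all other $\alpha$.
\end{proposition}

\begin{proof}
Here $T(q,p)=\omega(q,p)$. If $\alpha\in\Z^N$, then $0\in\Lambda$, and
\eqref{sub} holds with $P_0=\C$ and $P_p=0$ for $p\neq0$. This is a nonzero
proper submodule.

Let $\alpha\notin\Z^N$, let $P$ be a submodule with some $P_p=\C$, and take any
$q\in\Lambda$. As $p,q\neq0$, the polynomial $\omega(q,z)\,\omega(z,p)$ in
$z\in\C^N$ is nonzero. Hence it is nonzero at some point $z$ of
$\Lambda=\alpha+\Z^N$. Then $P_q\supseteq T(q,z)T(z,p)P_p=\C$, so $P$ is the
whole module.
\end{proof}

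\subsection{The modules $F^{\alpha,\beta}(V(\delta_k))$, $k>0$.}
In $\bigwedge^k\C^N$ the vector $e_1\wedge\dots\wedge e_k$ is a highest weight
vector of weight $\delta_k$. We identify $V(\delta_k)$ with the submodule it
generates.

For $u\in\C^N$, let $\iota_u$ be the odd derivation of $\bigwedge\C^N$ with
$\iota_uw=\omega(u,w)$ for $w\in\C^N$. For $w\in\C^N$ and $v\in\bigwedge\C^N$
we have
\begin{equation}\label{ext}
\iota_u(w\wedge v)=\omega(u,w)v-w\wedge\iota_uv,\qquad
X_uv=u\wedge\iota_uv .
\end{equation}
The second identity holds because both sides are derivations in $v$ which agree
on $\C^N$.

\begin{theorem}\label{thm2}
For $1\leq k\leq n$ and all $\alpha,\beta\in\C^N$, the module
$F^{\alpha,\beta}(V(\delta_k))$ has a nonzero proper submodule.
\end{theorem}

\begin{proof}
Let $V=V(\delta_k)$ and $P_p=\{v\in V: p\wedge v=0\}$ for $p\in\Lambda$. By
\eqref{ext},
\begin{equation}\label{closed}
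\omega(u,p)v=p\wedge\iota_uv\qquad\text{for } v\in P_p,\ u\in\C^N.
\end{equation}
For $q\in\Lambda$, $u=q-p$ and $v\in P_p$ this yields
\[
T(q,p)v=\omega(u,p)v+X_uv=p\wedge\iota_uv+u\wedge\iota_uv=q\wedge\iota_uv .
\]
The left side lies in $V$ and the right side is killed by $q\,\wedge$. So
\eqref{sub} holds, and the $P_p$ define a submodule $P$.

Fix a nonzero $p\in\Lambda$, so that $X_p\neq0$. The simple Lie algebra $\s$
acts faithfully on the nontrivial module $V$, so there is $v\in V$ with
$X_pv=p\wedge\iota_pv\neq0$. This nonzero vector lies in $P_p$, hence
$P\neq0$. On the other hand $v\notin P_p$, since otherwise \eqref{closed} with
$u=p$ would give $p\wedge\iota_pv=0$. Hence $P$ is proper.
\end{proof}

Theorem~\ref{thm1} gives irreducibility in cases (i) and (ii), and
Proposition~\ref{prop1} and Theorem~\ref{thm2} decide all the remaining cases.
This proves the Main Theorem.

\end{document}
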